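\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title{A dimension-free solution to the Paulsen problem for matrix frames}
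\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the distance from an arbitrary tuple of real or complex matrices with $d$ rows to the Parseval matrix frames with prescribed norms. The squared distance is at most an absolute constant times the trace-norm error in the frame operator plus the $\ell_1$ error in the squared norms (Theorem \ref{main-thm}). In particular, the bound $46\eps d^2$ of Chindris and Ismaeel for $\eps$-nearly equal-norm Parseval matrix frames improves to the optimal order $\eps d$.

For a class of matrix frames that contains all equal-norm frames of vectors, we also give a finite construction that achieves the bound $(2\eps+\eps^2)d$ (Theorem \ref{explicit-thm}). This proves the linear bound in the classical Paulsen problem over the real numbers, with no restriction on the parameters.
\end{abstract}

\maketitle

\section{Introduction}

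\subsection{Motivation}
A frame is easily made Parseval, and it is easily made equal-norm, but each correction tends to undo the other. The Paulsen problem asks how far one must move a frame of $n$ vectors in dimension $d$ that has both properties up to a relative error $\eps$ in order to have both exactly.

The first estimates \cite{BC,CFM} depended on $n$, and Cahill and Casazza \cite{CC} asked whether the squared distance is always $O(\eps d)$. Kwok, Lau, Lee, and Ramachandran \cite{KLLR} proved the bound $O(\eps d^{13/2})$, and Hamilton and Moitra \cite{HM} lowered it to $O(\eps d^2)$. Ramachandran \cite{R} reached $O(\eps d)$ when $n\ge Cd$ and either $n\le e^{d/C}$ or $\eps\le 1/(Cd)$. Very recently, Mixon, Needham, and Shonkwiler \cite{MNS} proved the bound $3\eps d$ for all \emph{complex} frames. Their argument uses multiplication by $\sqrt{-1}$ and, as they point out, does not apply over $\RR$. For real frames, an unrestricted $O(\eps d)$ bound has been announced by Ramachandran and Lau \cite[Section 7]{RL}, with the proof left to forthcoming work; see the account in \cite[Section 1]{MNS}.

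Chindris and Ismaeel \cite{CI} posed the problem for frames whose members are matrices. Using quiver invariant theory, they proved the bound $46\eps d^2$ for real matrix frames with $n>d$ and $\eps<0.3$. We work in their setting, but allow both fields and arbitrary norms.

Let $\KK$ be $\RR$ or $\CC$, let $d,n,d_1,\ldots,d_n$ be positive integers, and put $N=d_1+\cdots+d_n$. We write $\|\cdot\|$ for the Frobenius norm, and $\|\cdot\|_1$ for the trace norm of a matrix or the $\ell_1$ norm of a vector. For tuples $\F=\{X_1,\ldots,X_n\}$ and $\W=\{W_1,\ldots,W_n\}$ with $X_i,W_i\in\KK^{d\times d_i}$, set
\[
S_\F=\sum_{i=1}^nX_iX_i^*,\qquad \dist^2(\F,\W)=\sum_{i=1}^n\|X_i-W_i\|^2.
\]
We call $\cc\in\RR^n$ \emph{admissible} if $0\le c_i\le d_i$ for all $i$ and $\sum_ic_i=d$. We say that $\W$ is a \emph{$\cc$-Parseval matrix frame} (``$\cc$-PMF'') if
\[
S_\W=I_d\quad\text{and}\quad\|W_i\|^2=c_i,\ \forall i\in[n].
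\]
Admissibility is necessary for a $\cc$-PMF to exist, because the columns of a $\cc$-PMF have length at most one. We say that $\F$ is an \emph{$\eps$-nearly $\cc$-PMF} if
\[
(1-\eps)I_d\preceq S_\F\preceq(1+\eps)I_d\quad\text{and}\quad(1-\eps)c_i\le\|X_i\|^2\le(1+\eps)c_i,\ \forall i\in[n].
\]
The equal-norm problem of \cite{CI} is the case $c_i=d/n$. The classical problem has in addition $d_1=\cdots=d_n=1$.

The Paulsen bounds above are all stated in terms of the worst error $\eps$. We use instead the total error
\[
\delta(\F,\cc):=\|S_\F-I_d\|_1+\sum_{i=1}^n\bigl|\|X_i\|^2-c_i\bigr|.
\]
An $\eps$-nearly $\cc$-PMF has $\delta(\F,\cc)\le2\eps d$, but $\delta(\F,\cc)$ can be far smaller than $\eps d$.

\subsection{Our results}
Our main theorem has no smallness or genericity hypothesis, and its constant is independent of all the dimensions and of $\cc$.

\begin{theorem}[\textbf{The dimension-free Paulsen bound}]\label{main-thm}
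Let $\cc$ be admissible and let $\F=\{X_1,\ldots,X_n\}$ be any tuple with $X_i\in\KK^{d\times d_i}$. Then there is a $\cc$-PMF $\W$ over $\KK$ such that
\[
\dist^2(\F,\W)\le600\,\delta(\F,\cc).
\]
In particular, if $\F$ is an $\eps$-nearly $\cc$-PMF, then $\dist^2(\F,\W)\le1200\,\eps d$.
\end{theorem}

The first bound goes beyond $O(\eps d)$ already for equal-norm frames of vectors. For instance, erase one vector from an equal-norm Parseval frame of $2d$ vectors. What remains has $\eps\ge1/2$, so a bound of order $\eps d$ is trivial. On the other hand $\delta=1$, so the remaining vectors lie at a distance from an equal-norm Parseval frame that is bounded independently of $d$.

Theorem \ref{main-thm} comes from a statement about orthogonal projections. Let
\[
\Delta(d,N)=\Bigl\{b\in[0,1]^N\ \Big|\ \sum_jb_j=d\Bigr\}.
\]
By the Schur--Horn theorem, this is the set of diagonals of rank $d$ projections on $\KK^N$.

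\begin{theorem}[\textbf{Projections with prescribed diagonal}]\label{proj-thm}
Let $P$ be an orthogonal projection of rank $d$ on $\KK^N$, and let $b\in\Delta(d,N)$. Then there is an orthogonal projection $Q$ on $\KK^N$ with $\diag Q=b$ and
\[
\|P-Q\|^2\le525\,\|\diag P-b\|_1.
\]
\end{theorem}

The projection form of the Paulsen problem, with constant $b$, is due to \cite{CC}. A related local square-root estimate for the Schur--Horn theorem, with constants depending on the matrix and its size, was proved by Chen and Li \cite{CL}.

We have not optimized the constants above. In the most familiar cases, a direct construction gives a constant close to the best possible one.

\begin{theorem}[\textbf{An explicit linear bound}]\label{explicit-thm}
Let $0<\eps<1$, let $\cc$ be admissible, and let $\F$ be an $\eps$-nearly $\cc$-PMF over $\KK$. Assume that
\begin{enumerate}
\item[(a)] $c_i\le d_i/2$ for all $i\in[n]$, or
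\item[(b)] $c_i/d_i$ does not depend on $i$.
\end{enumerate}
Then there is a $\cc$-PMF $\W$ over $\KK$ such that
\[
\dist^2(\F,\W)\le\Bigl(2\eps+\bigl(1-\sqrt{1-\eps}\bigr)^2\Bigr)d\le(2\eps+\eps^2)d.
\]
\end{theorem}

For $\eps<0.3$, the first bound is less than $2.1\,\eps d$. In the equal-norm setting with $n>d$, Theorem \ref{explicit-thm} applies if $n\ge2d$, or all $d_i\ge2$, or all $d_i$ are equal. It therefore covers the classical real Paulsen problem in full. The only equal-norm case with $n>d$ that it misses is $n<2d$ with $1=\min_id_i<\max_id_i$, where Theorem \ref{main-thm} still gives the order $\eps d$. The factor $2$ cannot be replaced by any number smaller than $4-2\sqrt2>1.17$ (Remark \ref{sharp-rmk}).

The proof of Theorem \ref{explicit-thm} shares its outline with \cite{MNS}. There too the target norms are written as a convex combination of the given norms and a compensating vector, and Naimark complements are used, following \cite{CC}. What is new is the way the convex combination is realized (Lemma \ref{inflate-lemma}), which works over $\RR$. For complex frames of vectors, our smaller constant reflects only a more careful estimate of the normalization step. Theorem \ref{proj-thm} requires a further, variational argument.

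\section{Background on Parseval frames and projections}

We identify a tuple $\F$ with the $d\times N$ matrix $X=[X_1|\cdots|X_n]$. Spaces of matrices carry the real inner product $\langle A,B\rangle=\re\Tr(A^*B)$. Over $\RR$, ``unitary'' means orthogonal and ``Hermitian'' means symmetric. All projections are orthogonal, $P^\perp=I-P$, and $\Pi_J$ is the coordinate projection onto $\KK^J$ for $J\subseteq[N]$.

A matrix $U\in\KK^{d\times N}$ is \emph{Parseval} if $UU^*=I_d$. Then $U^*U$ is a rank $d$ projection whose diagonal lists the squared column norms of $U$, and every rank $d$ projection arises in this way. If $d<N$, a \emph{Naimark complement} of $U$ is a Parseval matrix $U_\perp\in\KK^{(N-d)\times N}$ with $U^*U+U_\perp^*U_\perp=I_N$.

For Parseval matrices $U,V\in\KK^{d\times N}$, put $\nu(U,V)=d-\|VU^*\|_1$. The following facts are standard; compare \cite{CC} and \cite[Lemma 6]{MNS}.

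\begin{lemma}\label{angle-lemma}
Let $U,V\in\KK^{d\times N}$ be Parseval.
\begin{enumerate}
\item We have $\|U-V\|^2\ge2\nu(U,V)$. There is a unitary $O$ such that $C=OVU^*$ satisfies $0\preceq C\preceq I_d$ and $\|U-OV\|^2=2\Tr(I_d-C)=2\nu(U,V)$.
\item $2\nu(U,V)\le\|U^*U-V^*V\|^2$.
\item If $d<N$, then $\nu(U_\perp,V_\perp)=\nu(U,V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The singular values of $VU^*$ lie in $[0,1]$. Part (1) follows from $\|U-V\|^2=2d-2\re\Tr(VU^*)$ and the polar decomposition of $VU^*$. Part (2) follows from $\|U^*U-V^*V\|^2=2d-2\|VU^*\|^2$. For (3), put $B=UV_\perp^*$. Then
\[
(UV^*)(UV^*)^*=I-BB^*,\qquad(U_\perp V_\perp^*)^*(U_\perp V_\perp^*)=I-B^*B.
\]
Hence $UV^*$ and $U_\perp V_\perp^*$ have the same singular values different from $1$.
\end{proof}

\section{Inflating singular values}

Increasing all the squared singular values of a square matrix by $s$ adds $sI$ to both of its Gram matrices. Neither Gram matrix sees the signs of the new singular values, so we may choose the signs to leave the matrix unchanged on average. All random matrices below take finitely many values.

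\begin{lemma}[\textbf{Inflation}]\label{inflate-lemma}
Let $V\in\KK^{d\times N}$ and let $J\subseteq[N]$ with $|J|\ge d$. There is a rank $d$ projection $R\preceq\Pi_J$ with $VR=V\Pi_J$ that has the following property. For each $s>0$ there is a random $V'\in\KK^{d\times N}$ such that
\[
\EE V'=V,\qquad\EE(V'^*V')=V^*V+sR,
\]
and every value of $V'$ satisfies
\[
V'V'^*=VV^*+sI_d,\qquad\diag(V'^*V')=\diag(V^*V+sR).
\]
If $|J|=d$, then $R=\Pi_J$.
\end{lemma}

\begin{proof}
Take a singular value decomposition $V\Pi_J=\sum_{k=1}^d\sigma_kf_kz_k^*$, where the $f_k$ form an orthonormal basis of $\KK^d$ and the $z_k$ are orthonormal vectors in $\KK^J$. Put $R=\sum_kz_kz_k^*$. Then $R\preceq\Pi_J$ and $VR=V\Pi_J$. If $|J|=d$, comparing ranks gives $R=\Pi_J$.

Since $0\le\sigma_k<\sqrt{\sigma_k^2+s}$, there are random variables $\tau_k\in\{\pm\sqrt{\sigma_k^2+s}\}$ with $\EE\tau_k=\sigma_k$. Define
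\[
V'=V\Pi_{J^c}+\sum_{k=1}^d\tau_kf_kz_k^*.
\]
Then $\EE V'=V$, and
\[
V'V'^*=V\Pi_{J^c}V^*+\sum_k(\sigma_k^2+s)f_kf_k^*=VV^*+sI_d.
\]
Now split $V'^*V'$ into blocks according to $J$ and $J^c$. The $J^c\times J^c$ block is that of $V^*V$. The $J\times J$ block is $\sum_k\tau_k^2z_kz_k^*=\Pi_JV^*V\Pi_J+sR$. The two remaining blocks are linear in the $\tau_k$, so their means are the corresponding blocks of $V^*V$.
\end{proof}

\begin{prop}\label{inflate-prop}
Let $V\in\KK^{d\times N}$, $y\in\Delta(d,N)$, and $s>0$. There is a random $V'\in\KK^{d\times N}$ with $\EE V'=V$, every value of which satisfies
\[
V'V'^*=VV^*+sI_d,\qquad\diag(V'^*V')=\diag(V^*V)+sy.
\]
\end{prop}

\begin{proof}
We first decompose $y$ by the classical method of systematic sampling. Put $t_0=0$ and $t_j=y_1+\cdots+y_j$. For $x\in[0,1)$, let $J(x)$ be the set of $j$ for which $[t_{j-1},t_j)$ meets $x+\mathbb Z$. Then $|J(x)|=d$, the set $\{x\mid j\in J(x)\}$ has measure $y_j$, and $J(x)$ takes at most $N$ values. Hence
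\[
y=\sum_{\ell=1}^Lp_\ell\mathbf 1_{J_\ell},\qquad L\le N,\quad|J_\ell|=d,\quad p_\ell>0,\quad\sum_\ell p_\ell=1.
\]
For $\ell=1,\ldots,L$ in turn, apply Lemma \ref{inflate-lemma} to the current matrix with the set $J_\ell$ and the parameter $sp_\ell$. Each step preserves the conditional mean, adds $sp_\ell I_d$ to the frame operator, and adds $sp_\ell\mathbf 1_{J_\ell}$ to the squared column norms.
\end{proof}

\section{The Paulsen problem for matrix frames}

We begin by deducing Theorem \ref{main-thm} from Theorem \ref{proj-thm}, whose proof is postponed to Section \ref{proj-sec}.

\begin{proof}[Proof of Theorem \ref{main-thm}]
Write $S=S_\F$ and $\delta=\delta(\F,\cc)$. Admissibility gives $N\ge d$, so a singular value decomposition yields $X=S^{1/2}U$ with $U=[U_1|\cdots|U_n]$ Parseval. Since $(\sqrt\lambda-1)^2\le|\lambda-1|$ for $\lambda\ge0$,
\[
\|X-U\|^2\le\|S-I_d\|_1\le\delta.
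\]
The matrix $X^*X-U^*U=U^*(S-I_d)U$ has trace norm $\|S-I_d\|_1$, and this bounds the $\ell_1$ norm of its diagonal. Therefore $\sum_i\bigl|\|U_i\|^2-c_i\bigr|\le\delta$.

Let $a=\diag(U^*U)\in[0,1]^N$. Within the $i$th block, move all the entries of $a$ toward $0$, or all of them toward $1$, until their sum equals $c_i$. This is possible because $0\le c_i\le d_i$. The result is a vector $b\in\Delta(d,N)$ with block sums $c_i$ and $\|a-b\|_1\le\delta$.

Theorem \ref{proj-thm} gives a rank $d$ projection $Q$ with diagonal $b$ and $\|U^*U-Q\|^2\le525\,\delta$. By Lemma \ref{angle-lemma}(1) and (2), there is a Parseval matrix $W$ with $W^*W=Q$ and $\|U-W\|^2\le525\,\delta$. Its blocks form a $\cc$-PMF, and
\[
\|X-W\|^2\le(1+\sqrt{525})^2\delta\le600\,\delta.\qedhere
\]
\end{proof}

The next proof uses only Lemma \ref{angle-lemma} and Proposition \ref{inflate-prop}.

\begin{proof}[Proof of Theorem \ref{explicit-thm}]
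Put $S=S_\F$, $U=S^{-1/2}X$, and $\alpha_i=\|S^{-1/2}X_i\|^2$. Then $U$ is Parseval, $\sum_i\alpha_i=d$, and
\begin{equation}\label{theta-eqn}
\theta c_i\le\alpha_i\le c_i/\theta,\qquad\text{where }\theta=\frac{1-\eps}{1+\eps}.
\end{equation}
Under either hypothesis, one of the following two cases occurs.

\smallskip\noindent
\emph{Case 1}: $c_i\le\frac{1+\eps}2d_i$ for all $i$. Define $h_i=(c_i-\theta\alpha_i)/(1-\theta)$. Then $\sum_ih_i=d$ and, by \eqref{theta-eqn},
\[
0\le h_i\le(1+\theta)c_i=\frac{2c_i}{1+\eps}\le d_i.
\]
So the vector $y$ that equals $h_i/d_i$ on the $i$th block lies in $\Delta(d,N)$. Apply Proposition \ref{inflate-prop} to $\sqrt\theta\,U$ with this $y$ and with $s=1-\theta$. We obtain a random matrix $W$ with $\EE W=\sqrt\theta\,U$, all of whose values are $\cc$-PMFs. If $\lambda_1,\ldots,\lambda_d$ are the eigenvalues of $S$, then
\[
\EE\|X-W\|^2=\Tr S+d-2\sqrt\theta\,\Tr S^{1/2}=\sum_{k=1}^dg(\lambda_k),\qquad g(\lambda):=1+\lambda-2\sqrt{\theta\lambda}.
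\]
The function $g$ is convex, and at the ends of $[1-\eps,1+\eps]$ we have
\begin{align*}
g(1+\eps)&=2+\eps-2\sqrt{1-\eps}=2\eps+\bigl(1-\sqrt{1-\eps}\bigr)^2,\\
g(1-\eps)&=2-\eps-\frac{2(1-\eps)}{\sqrt{1+\eps}}\le2-\eps-(1-\eps)(2-\eps)\le2\eps.
\end{align*}
Some value of $W$ therefore satisfies the required bound.

\smallskip\noindent
\emph{Case 2}: $c_i=\gamma d_i$ for all $i$, where $\gamma=d/N>\frac{1+\eps}2$. If $N=d$, then $U$ is unitary, hence a $\cc$-PMF, and $\|X-U\|^2\le(1-\sqrt{1-\eps})^2d$. Assume now that $N>d$. The blocks of $U_\perp$ have squared norms $d_i-\alpha_i$. Define
\[
\theta'=\frac{1-\gamma}{1-\theta\gamma}\in(0,1),\qquad
h_i=\frac{(1-\gamma)d_i-\theta'(d_i-\alpha_i)}{1-\theta'}=\frac{1-\gamma}{\gamma(1-\theta)}\,(\alpha_i-\theta c_i).
\]
Then $\sum_ih_i=N-d$ and, by \eqref{theta-eqn},
\[
0\le h_i\le\frac{(1-\gamma)(1+\theta)}{\theta}\,d_i=\frac{2(1-\gamma)}{1-\eps}\,d_i\le d_i.
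\]
As in Case 1, apply Proposition \ref{inflate-prop} to $\sqrt{\theta'}\,U_\perp$ with $s=1-\theta'$. It gives a random Parseval matrix $W'$ with mean $\sqrt{\theta'}\,U_\perp$ whose blocks have squared norms $d_i-c_i$. Some value of $W'$ satisfies
\[
\|U_\perp-W'\|^2\le2(N-d)\bigl(1-\sqrt{\theta'}\bigr)\le(N-d)\frac{1-\theta'}{\theta'}=(1-\theta)d=\frac{2\eps d}{1+\eps}.
\]
Every Naimark complement $W$ of this $W'$ is a $\cc$-PMF. By Lemma \ref{angle-lemma}(1) and (3), we can choose $W$ so that $C=WU^*$ satisfies $0\preceq C\preceq I_d$ and $2\Tr(I_d-C)\le2\eps d/(1+\eps)$. Since $S^{1/2}\preceq\sqrt{1+\eps}\,I_d$, we conclude that
\[
\|X-W\|^2=\|S^{1/2}-I_d\|^2+2\Tr\bigl(S^{1/2}(I_d-C)\bigr)\le\bigl(1-\sqrt{1-\eps}\bigr)^2d+2\eps d.\qedhere
\]
\end{proof}

\begin{remark}[\textbf{Lower bounds}]\label{sharp-rmk}
It is known that the order $\eps d$ cannot be improved; see \cite[Proposition 4.8]{BKN} and \cite[Theorem 2]{MNS}. The following example gives a lower bound on the constant over either field.

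Let $n=2m\ge4$, $d=n-1$, and $\eps=1/(2n-3)$. Let $U_0$ be a Naimark complement of the row vector $m^{-1/2}(1,\ldots,1)\in\RR^m$. Its columns have squared norm $1-2/n$. Put
\[
U=U_0\oplus I_m,\qquad X=\sqrt{1+\eps}\,U_0\oplus\sqrt{1-\eps}\,I_m.
\]
Because $(1+\eps)(1-2/n)=(1-\eps)d/n$ and $1-\eps\le(1+\eps)d/n$, the matrix $X$ is an $\eps$-nearly equal-norm Parseval frame of $n$ vectors.

If $W$ is an equal-norm Parseval frame, all entries of the row vector $W_\perp$ have modulus $n^{-1/2}$. The unit vector $U_\perp$ has only $m$ non-zero entries, so $|W_\perp U_\perp^*|\le1/\sqrt2$. Lemma \ref{angle-lemma} now gives $\|U-W\|^2\ge2-\sqrt2$. As $m\to\infty$, we have $\|X-U\|^2\le\eps^2d\to0$ and $\eps d\to1/2$. Thus $\|X-W\|^2\ge(4-2\sqrt2-o(1))\,\eps d$.

The linear dependence on $\delta$ in Theorem \ref{main-thm} is also optimal for small $\delta$. For $d=1$, $X=(1,0)$, and $\cc=(1-t,t)$, we have $\delta=2t$, while the squared distance is at least $t$.
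\end{remark}

\section{Constructive aspects}

The randomness in the proof of Theorem \ref{explicit-thm} can be removed. Fix a reference matrix $A$, namely $A=X$ in Case 1 and $A=U_\perp$ in Case 2. In each application of Lemma \ref{inflate-lemma}, give $\tau_k$ the sign of $\langle A,f_kz_k^*\rangle$, breaking ties arbitrarily. Since $|\tau_k|\ge\sigma_k$,
\[
\langle A,V'\rangle-\langle A,V\rangle=\sum_k(\tau_k-\sigma_k)\langle A,f_kz_k^*\rangle\ge0.
\]
The Frobenius norm of the final matrix does not depend on the signs. Hence its squared distance from $A$ is at most the mean computed in the proof.

In exact arithmetic, this is a finite deterministic construction of $\W$. Apart from forming $S^{-1/2}$, and in Case 2 two Naimark complements and one polar decomposition, it uses at most $N$ singular value decompositions of square matrices of order at most $d$. We make no algorithmic claim for Theorems \ref{main-thm} and \ref{proj-thm}, whose proofs use a global minimizer.

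\section{Projections with prescribed diagonal}\label{proj-sec}

We assume $0<d<N$, since Theorem \ref{proj-thm} is trivial otherwise. Put $a=\diag P$. The main work lies in the following special case.

\begin{prop}\label{half-prop}
Suppose that $b\in\Delta(d,N)$ satisfies
\[
0<b_j<1,\qquad a_j\le2b_j,\qquad1-a_j\le2(1-b_j),\qquad\forall j\in[N].
\]
Then there is a projection $Q$ with $\diag Q=b$ and $\|P-Q\|^2\le90\,\|a-b\|_1$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{proj-thm}]
The rank $d$ projections form a compact set, and $\Delta(d,N)\cap(0,1)^N$ is dense in $\Delta(d,N)$. We may therefore assume that $b\in(0,1)^N$.

Put $b^{(k)}=b+2^{-k}(a-b)$ for $k\ge0$. For $k\ge1$ we have $b^{(k)}=\frac12(b^{(k-1)}+b)$, so the pair $(b^{(k-1)},b^{(k)})$ satisfies the hypotheses of Proposition \ref{half-prop}. Starting from $P_0=P$, we obtain projections $P_k$ with
\[
\diag P_k=b^{(k)},\qquad\|P_k-P_{k-1}\|^2\le90\cdot2^{-k}\|a-b\|_1.
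\]
They converge to a projection $Q$ with diagonal $b$. Since $\sum_{k\ge1}2^{-k/2}=1+\sqrt2$ and $90(1+\sqrt2)^2<525$, the bound follows.
\end{proof}

To prove Proposition \ref{half-prop}, we minimize the distance to $P$ plus a smoothed $\ell_1$ penalty on the diagonal. We then show that the resulting multipliers cannot reach both ends of their range.

Fix $0<\eta\le\frac12\min_j\min\{b_j,1-b_j\}$. Choose a smooth, even, convex function $\phi$ with $\phi(0)=0$ and $\phi'=1$ on $[\eta,\infty)$. Then $0\le\phi(x)\le|x|$. For Hermitian $A$, define
\[
F(A)=d-\Tr(PA)+45\sum_{j=1}^N\phi(A_{jj}-b_j).
\]
Let $Q$ be a global minimizer of $F$ among the rank $d$ projections, and let $q=\diag Q$. Since $d-\Tr(PQ)=\frac12\|P-Q\|^2$ and $F(Q)\le F(P)$,
\begin{equation}\label{cost-eqn}
\|P-Q\|^2\le90\,\|a-b\|_1.
\end{equation}
Let $D$ be the diagonal matrix with entries $D_j=45\,\phi'(q_j-b_j)\in[-45,45]$. The gradient of $F$ at $Q$ is
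\[
M=D-P.
\]
If $D_j>-45$, then $q_j>b_j-\eta\ge b_j/2$. Likewise, if $D_j<45$, then $1-q_j>(1-b_j)/2$. Thus
\begin{equation}\label{compare-eqn}
D_j>-45\ \Longrightarrow\ a_j<4q_j,\qquad\quad D_j<45\ \Longrightarrow\ 1-a_j<4(1-q_j).
\end{equation}

Replacing $(P,Q,b,d)$ by $(P^\perp,Q^\perp,\mathbf1-b,N-d)$ preserves the hypotheses and the minimality of $Q$, and it changes $D$ into $-D$. If fewer than $d$ of the $D_j$ are non-positive, then more than $N-d$ are positive. So, after making this replacement if necessary, we assume from now on that
\begin{equation}\label{side-eqn}
|\{j\mid D_j\le0\}|\ge d.
\end{equation}
For $t\in\RR$, define
\[
m_+(t)=\sum_{j:\,D_j>t}q_j,\qquad m_-(t)=\sum_{j:\,D_j\le t}(1-q_j).
\]
The function $m_+$ is non-increasing and $m_-$ is non-decreasing. Also, $m_-(0)-m_+(0)=|\{j\mid D_j\le0\}|-d\ge0$.

We need three estimates for $m_+$. Their proofs are given after that of the proposition.

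\begin{lemma}\label{top-lemma}
If $\max_jD_j=45$, then $m_+(39)\ge3/4$.
\end{lemma}

\begin{lemma}\label{count-lemma}
We have $m_+(19)\le32$.
\end{lemma}

\begin{lemma}\label{decay-lemma}
For $0\le t<45$, we have $\int_t^\infty m_+(x)\,dx\le4m_+(t)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{half-prop}]
Put $\Psi(t)=\int_t^\infty m_+(x)\,dx$. This function is Lipschitz, and Lemma \ref{decay-lemma} gives $\Psi'\le-\Psi/4$ almost everywhere on $[0,45)$. Using Lemmas \ref{decay-lemma} and \ref{count-lemma} at $t=19$, we get
\[
4m_+(39)\le\Psi(35)\le e^{-4}\Psi(19)\le128\,e^{-4}<3.
\]
Lemma \ref{top-lemma} therefore shows that $\max_jD_j<45$, and so $q_j-b_j<\eta$ for all $j$. As $\sum_j(q_j-b_j)=0$, it follows that $\|q-b\|_1\le2N\eta$.

This inequality and \eqref{cost-eqn} are unaffected by the replacement made to arrange \eqref{side-eqn}. Let $\eta\to0$ and take a convergent subsequence of the minimizers. Its limit is the required projection.
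\end{proof}

For the three lemmas, we first record the optimality conditions. Let
\[
T=\{Z\in\KK^{N\times N}\mid Z=QZQ^\perp\},
\]
regarded as a real inner product space. For a real diagonal matrix $E$, put $Y_E=QEQ^\perp\in T$.

\begin{lemma}\label{var-lemma}
The matrices $M$ and $Q$ commute, so $\cH Z:=ZM-MZ$ defines a self-adjoint operator on $T$. If $Z\in T$ is orthogonal to $Y_E$ for every real diagonal $E$, then $\langle Z,\cH Z\rangle\ge0$.
\end{lemma}

\begin{proof}
For $Z\in T$, conjugating $Q$ by $\exp(t(Z^*-Z))$ gives a curve of projections
\[
Q_t=Q+t(Z+Z^*)+t^2(Z^*Z-ZZ^*)+O(t^3).
\]
The derivative of $F(Q_t)$ at $t=0$ vanishes, so $\re\Tr(MZ)=0$. Taking $Z=QMQ^\perp$ gives $QMQ^\perp=0$. Hence $M$ commutes with $Q$.

The orthogonality hypothesis says that $Z+Z^*$ has zero diagonal. In that case $\diag(Q_t-Q)=O(t^2)$, and
\[
0\le F(Q_t)-F(Q)=\Tr\bigl(M(Q_t-Q)\bigr)+O(t^4)=t^2\langle Z,\cH Z\rangle+O(t^3).\qedhere
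\]
\end{proof}

Choose orthonormal eigenbases $u_1,\ldots,u_d$ of the range of $Q$ and $w_1,\ldots,w_{N-d}$ of its kernel, with $Mu_k=\alpha_ku_k$ and $Mw_\ell=\beta_\ell w_\ell$. Put
\[
r_+(t)=|\{k\mid\alpha_k>t\}|,\qquad r_-(t)=|\{\ell\mid\beta_\ell\le t\}|.
\]
Since $M$ is a bounded perturbation of $D$, these counts control $m_\pm$. The argument is a coordinatewise form of the familiar estimate of Davis and Kahan \cite{DK}.

\begin{lemma}\label{tail-lemma}
For $0\le t<45$, we have $m_+(t)\le2r_+(t-3)$ and $m_-(t)\le2r_-(t+2)$.
\end{lemma}

\begin{proof}
The eigenvalue equations read
\begin{equation}\label{eigen-eqn}
(D-\alpha_kI)u_k=Pu_k,\qquad\bigl((\beta_\ell+1)I-D\bigr)w_\ell=P^\perp w_\ell.
\end{equation}
If $D_j>t$, then Bessel's inequality and \eqref{compare-eqn} give
\[
\sum_{k:\,\alpha_k\le t-3}|u_k(j)|^2\le\frac19\sum_k|(Pu_k)(j)|^2\le\frac{a_j}9\le\frac{q_j}2.
\]
Because $q_j=\sum_k|u_k(j)|^2$, we get $q_j\le2\sum_{k:\,\alpha_k>t-3}|u_k(j)|^2$. Summing over these $j$ proves the first inequality.

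Similarly, if $D_j\le t$, then
\[
\sum_{\ell:\,\beta_\ell>t+2}|w_\ell(j)|^2\le\frac{1-a_j}9\le\frac{1-q_j}2.
\]
Since $1-q_j=\sum_\ell|w_\ell(j)|^2$, the second inequality follows in the same way.
\end{proof}

\begin{proof}[Proof of Lemma \ref{top-lemma}]
An index with $D_j=45$ has $q_j>0$ by \eqref{compare-eqn}, so $m_+(44)>0$. By Lemma \ref{tail-lemma}, some $\alpha_k$ exceeds $41$. For this $k$, equation \eqref{eigen-eqn} gives
\[
\sum_{j:\,D_j\le39}|u_k(j)|^2\le\frac14\|Pu_k\|^2\le\frac14.
\]
Since $q_j\ge|u_k(j)|^2$ for all $j$, we obtain $m_+(39)\ge3/4$.
\end{proof}

The next proof compares the number of directions of negative curvature with the number of constraints, in the spirit of the Barvinok--Pataki rank bound in semidefinite programming (see \cite{P}). The number $N$ of constraints is too large for our purpose. We show that all but $8m_-(6)$ of them can be met at a bounded cost.

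\begin{proof}[Proof of Lemma \ref{count-lemma}]
Let
\[
J_-=\{j\mid D_j\le0\},\qquad J_0=\{j\mid0<D_j\le6\},\qquad J_+=\{j\mid D_j>6\}.
\]
Put $\omega_j=q_j$ for $j\in J_+$ and $\omega_j=1-q_j$ for $j\in J_-$. By \eqref{compare-eqn}, these numbers are positive and $a_j(1-a_j)\le4\omega_j$. Consider the real diagonal matrices $E=E_++E_-$ with $E_\pm$ supported on $J_\pm$. Give this space the Euclidean norm $|E|^2=\sum_j\omega_jE_j^2$.

\smallskip\noindent
\emph{Step 1: an upper bound for $\cH Y_E$.} Since $E$ commutes with $D$, we have $\cH Y_E=Q[P,E]Q^\perp$. The commutator $[P,E]$ is skew-Hermitian, and $\sum_{k\ne j}|P_{jk}|^2=a_j(1-a_j)$. Hence
\begin{equation}\label{upper-eqn}
\|\cH Y_E\|^2\le\frac12\sum_{j\ne k}|P_{jk}|^2(E_j-E_k)^2\le2\sum_ja_j(1-a_j)E_j^2\le8|E|^2.
\end{equation}

\smallskip\noindent
\emph{Step 2: a lower bound for $Y_E$ on a large subspace.} Put
\[
B(E)=\|QE_+Q\|^2+\|Q^\perp E_-Q^\perp\|^2.
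\]
Expand $\|QE_+Q^\perp+QE_-Q^\perp\|^2$, using $|E|^2=\|QE_+\|^2+\|E_-Q^\perp\|^2$ and $E_+E_-=0$. This gives
\begin{equation}\label{expand-eqn}
\|Y_E\|^2=|E|^2-B(E)-2\sum_{j\in J_+,\,k\in J_-}|Q_{jk}|^2E_jE_k.
\end{equation}
By Lemma \ref{var-lemma}, $[D,Q]=[P,Q]$, that is, $(D_j-D_k)Q_{jk}=[P,Q]_{jk}$. So for $j\in J_+$, with $e_j$ the $j$th coordinate vector,
\[
\sum_{k\in J_-}|Q_{jk}|^2\le\frac{\|[P,Q]e_j\|^2}{36}\le\frac{(\sqrt{q_j}+\sqrt{a_j})^2}{36}\le\frac{\omega_j}4.
\]
Since $[P,Q]=[P^\perp,Q^\perp]$, the same argument gives $\sum_{j\in J_+}|Q_{jk}|^2\le\omega_k/4$ for $k\in J_-$. Using $2|E_jE_k|\le E_j^2+E_k^2$, we see that the last term of \eqref{expand-eqn} has absolute value at most $|E|^2/4$.

The quadratic form $B$ is positive semidefinite and takes the value $\omega_j$ on the unit vector $\omega_j^{-1/2}e_je_j^*$. Its trace is therefore $\sum_j\omega_j=m_+(6)+m_-(0)$, and at most $4(m_+(6)+m_-(0))$ of its eigenvalues exceed $1/4$. Let $\cE$ be the span of the eigenvectors for the remaining eigenvalues. For $E\in\cE$, equation \eqref{expand-eqn} gives $\|Y_E\|^2\ge|E|^2/2$. Combined with \eqref{upper-eqn}, this yields
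\begin{equation}\label{soft-eqn}
\|\cH Y_E\|\le4\|Y_E\|,\qquad\forall E\in\cE.
\end{equation}
Note that $|J_0|=m_+(0)-m_+(6)+m_-(6)-m_-(0)$ and $m_+(0)\le m_-(0)\le m_-(6)$. Thus the codimension of $\cE$ in the space of \emph{all} real diagonal matrices satisfies
\begin{equation}\label{codim-eqn}
\codim\cE\le|J_0|+4\bigl(m_+(6)+m_-(0)\bigr)\le4\bigl(m_+(0)+m_-(6)\bigr)\le8m_-(6).
\end{equation}

\smallskip\noindent
\emph{Step 3: the dimension count.} The matrices $u_kw_\ell^*\in T$ are orthonormal eigenvectors of $\cH$ with eigenvalues $\beta_\ell-\alpha_k$. Let $\cN$ be the real span of those with $\alpha_k>16$ and $\beta_\ell\le8$. Then $\dim\cN=r_+(16)\,r_-(8)$, and $\langle Z,\cH Z\rangle<-8\|Z\|^2$ for every non-zero $Z\in\cN$.

We claim that $\dim\cN\le\codim\cE$. Let $\pi$ be the orthogonal projection of $T$ onto $\{Y_E\mid E\in\cE\}$. For every $Z\in T$, the vector $Z-\pi Z$ is orthogonal to $Y_E$ for all $E\in\cE$. Its orthogonality to $Y_E$ for every real diagonal $E$ thus amounts to at most $\codim\cE$ linear conditions on $Z$. If the claim fails, some non-zero $Z\in\cN$ satisfies these conditions. Put $Y=\pi Z$. Then $\|2Z-Y\|\le2\|Z\|$, and $\|\cH Y\|\le4\|Z\|$ by \eqref{soft-eqn}. Lemma \ref{var-lemma} now gives
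\[
0\le\langle Z-Y,\cH(Z-Y)\rangle=\langle Z,\cH Z\rangle-\langle2Z-Y,\cH Y\rangle<-8\|Z\|^2+8\|Z\|^2=0.
\]
This contradiction proves the claim.

From the claim, \eqref{codim-eqn}, and Lemma \ref{tail-lemma}, we get
\[
r_+(16)\,r_-(8)\le8m_-(6)\le16\,r_-(8).
\]
The set $J_-$ is non-empty by \eqref{side-eqn}, so $m_-(6)>0$ and hence $r_-(8)>0$. Therefore $r_+(16)\le16$. One more application of Lemma \ref{tail-lemma} gives $m_+(19)\le32$.
\end{proof}

So far, apart from \eqref{cost-eqn}, we have used only that $Q$ is a local minimizer. The last lemma uses global minimality, because the competitors supplied by Lemma \ref{inflate-lemma} need not be close to $Q$.

\begin{proof}[Proof of Lemma \ref{decay-lemma}]
Let $J=\{j\mid D_j\le t\}$, so that $|J|\ge d$ by \eqref{side-eqn}. Write $Q=V^*V$ with $V$ Parseval, and take $R$ and $V'$ from Lemma \ref{inflate-lemma}. For $s>0$, the matrix $Q'=V'^*V'/(1+s)$ is a random rank $d$ projection. Its mean is $(Q+sR)/(1+s)$ and its diagonal is not random. Since $F$ is affine apart from a function of the diagonal,
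\[
F(Q)\le\EE F(Q')=F\Bigl(\frac{Q+sR}{1+s}\Bigr).
\]
Differentiating at $s=0$ gives $\Tr(M(R-Q))\ge0$. As $\Tr(Q-R)=0$, this can be written as
\begin{equation}\label{global-eqn}
\Tr\bigl((D-tI)(Q-R)\bigr)\le\Tr\bigl(P(Q-R)\bigr).
\end{equation}

From $VR=V\Pi_J$ we get $\Pi_JQ\Pi_J=RQR\preceq R$. Thus $G=R-\Pi_JQ\Pi_J$ is positive semidefinite and supported on $J\times J$. With $K=\Pi_{J^c}$, we have
\[
Q-R=KQ+QK-KQK-G.
\]
The left side of \eqref{global-eqn} therefore equals
\[
\sum_{j\notin J}(D_j-t)q_j+\sum_{j\in J}(t-D_j)G_{jj}\ \ge\ \sum_{j\notin J}(D_j-t)q_j=\int_t^\infty m_+(x)\,dx.
\]
On the right side, $\Tr(PKQK)\ge0$ and $\Tr(PG)\ge0$. By the Cauchy--Schwarz inequality and \eqref{compare-eqn}, that side is at most
\[
2\re\Tr(PKQ)\le2\|PK\|\,\|KQ\|=2\Bigl(\sum_{j\notin J}a_j\Bigr)^{1/2}\Bigl(\sum_{j\notin J}q_j\Bigr)^{1/2}\le4m_+(t).
\]
This proves the lemma, and with it Theorems \ref{proj-thm} and \ref{main-thm}.
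\end{proof}

\begin{remark}
In the language of \cite{CI}, a matrix frame is a representation of a bipartite quiver with one source and with one-dimensional spaces at the sinks. Our arguments use this shape through the fact that the constraints on a Gram matrix involve only its diagonal. They do not settle the corresponding question for general quivers, which includes the operator version of the Paulsen problem studied in \cite{KLLR}. We also leave open the best constant in Theorem \ref{explicit-thm} as $\eps\to0$, which lies between $4-2\sqrt2$ and $2$.
\end{remark}

\end{document}
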